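# Comparison for level-set curvature flows on Riemannian manifolds: a proof by calculus and compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azagra, Jiménez-Sevilla and Macià proved comparison, and hence existence and uniqueness, for singular geometric equations $u_t+F(Du,D^2u)=0$ on Riemannian manifolds. Their proof rests on the Crandall–Ishii theorem on sums, and through it on Alexandrov's theorem and Jensen's lemma. We give a short, self-contained proof that uses none of these results and no measure theory. The key observation is that a limiting upper Hessian of $U(x)+V(y)$ that minimizes a penalized trace must be block diagonal. Otherwise a Gaussian bump would produce a better one.

## 1. Introduction

### The theorem

Let $M$ be a connected Riemannian manifold without boundary, with distance $d$. Let $F(\zeta,A)$ be a real function of a nonzero vector $\zeta\in T_xM$ and a symmetric form $A$ on $T_xM$. As in [AJM], assume:

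- **(F1)** $F$ is continuous.
- **(F2)** $F(\zeta,B)\le F(\zeta,A)$ whenever $A\le B$.
- **(F3)** $F$ is invariant under parallel transport along short geodesics.
- **(F4)** $F(\lambda\zeta,\lambda A+\mu\,\zeta\otimes\zeta)=\lambda F(\zeta,A)$ for $\lambda>0$ and $\mu\in\mathbb R$.

We use the notion of solution of Ishii and Souganidis [IS], as adapted in [AJM]. Let $\mathcal F$ be the set of $f\in C^2([0,\infty))$ such that $f(0)=f'(0)=f''(0)=0$, $f''>0$ on $(0,\infty)$, and
$$\frac{f'(|\zeta|)}{|\zeta|}\,F(\zeta,\pm2I)\to0\qquad\text{as }|\zeta|\to0 .$$
A $C^2$ function $\varphi$ on an open subset of $(0,T)\times M$ is *admissible* if, near each point $z_0=(t_0,x_0)$ where its spatial gradient $D\varphi$ vanishes,
$$|\varphi(t,x)-\varphi(z_0)-\varphi_t(z_0)(t-t_0)|\le f(d(x,x_0))+\omega(|t-t_0|)$$
for some $f\in\mathcal F$ and some continuous $\omega(r)=o(r)$. In particular, $\varphi$ is admissible where $D\varphi\ne0$. For $h\in C^2$ and $f\in\mathcal F$, the functions $h(t)\pm f(d(x,x_0))$ are admissible for $x$ near $x_0$. Put
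$$P\varphi=\begin{cases}\varphi_t+F(D\varphi,D^2\varphi)&\text{if }D\varphi\ne0,\\ \varphi_t&\text{if }D\varphi=0.\end{cases}$$

An upper semicontinuous $u:[0,T)\times M\to\mathbb R$ is a *subsolution* if $P\varphi\le0$ at every local maximum of $u-\varphi$, for every admissible $\varphi$. A lower semicontinuous $v$ is a *supersolution* if $P\varphi\ge0$ at every local minimum of $v-\varphi$. A *solution* is both. The appendix shows that the results are unchanged if only global test functions are allowed.

**Theorem 1 (comparison).** *Assume (F1)–(F4) and one of the following:*

*(a) $M$ has nonnegative sectional curvature;*

*(b) $F(\zeta,A-\delta I)-F(\zeta,A)\to0$ as $\delta\to0$, uniformly in $(\zeta,A)$.*

*Let $u$ be a subsolution and $v$ a supersolution with $u\le v$ at $t=0$. If $M$ is not compact, assume also that, for each $S<T$, $\limsup\,\sup_{t\le S}(u-v)(t,x)\le0$ as $x$ leaves every compact set. Then $u\le v$ on $[0,T)\times M$.*

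**Theorem 2 (existence and uniqueness).** *Assume (F1)–(F4) and either (a) or (b), and let $M$ be compact. For each $g\in C(M)$ there is exactly one solution on $[0,\infty)\times M$ with $u(0,\cdot)=g$.*

Theorem 1 contains the main comparison theorem of [AJM] (Theorem 4.1) and both of its extensions (Remark 4.2 and Theorem 4.3). Theorem 2 is their Corollaries 5.5 and 5.6.

### Previous proofs

In $\mathbb R^n$, the level-set theory is due to Evans–Spruck [ES] and Chen–Giga–Goto [CGG]. Goto [G] and Ishii–Souganidis [IS] allowed speeds of arbitrary growth in the curvature. Ilmanen [Il] treated mean curvature flow on manifolds, and [AJM] treated general $F$.

The proof in [AJM] uses the theorem on sums [CI; CIL, Theorem 3.2] in a Riemannian form established in [AFS]. It combines this with a Jacobi field estimate for the Hessian of $d^2$ and an eigenvalue analysis of a form $A+\varepsilon A^2$. Later work on nonsingular equations on manifolds [PZ, Z] also uses the theorem on sums.

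The theorem on sums is in turn derived from two measure-theoretic results. One is Alexandrov's theorem that convex functions are twice differentiable almost everywhere. The other is Jensen's lemma [J] that contact sets have positive measure. The streamlined treatments of Harvey–Lawson [HL] and Payne–Redaelli [PR] still use both. I know of no earlier proof of Theorem 1 for general $F$ that avoids almost everywhere differentiation, even on a flat torus.

### What is new

1. **An elementary analytic core.** Lemma 3 replaces Alexandrov's theorem and Jensen's lemma by a finite-dimensional minimization. To my knowledge this argument is new.
2. **No calculus of jets or matrix inequalities on the manifold.** One explicit curve (Lemma 5) reduces the problem to the Euclidean penalty $C|x-y|^2$. We never differentiate $d$ on $M\times M$, and $A+\varepsilon A^2$ does not appear. This also avoids a delicate step in [AJM], where the eigenvalues of $A+\varepsilon A^2$ on a subspace are read off from those of $A$ on it. That step requires the subspace to be $A$-invariant.
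3. **Fewer hypotheses.** In case (b), [AJM, Theorem 4.3] also assumes completeness, a lower curvature bound, positive injectivity radius, and an $f\in\mathcal F$ with $rf'\le Cf$. None of these is needed for Theorem 1.

Sections 2–4 are the whole proof of Theorem 1. Beyond calculus and compactness, they use only normal coordinates and the first and second variation of energy.

Several devices are borrowed. Doubling of variables and sup-convolution are standard [CIL], and the flat penalty $f$ comes from [IS]. The Gaussian is the barrier in Hopf's strong maximum principle [H]. Lemma 5 is a form of the usual second variation estimate; compare [AFS, PZ]. Section 5 is Ishii's version of Perron's method [Is].

## 2. Two Euclidean lemmas

We identify a symmetric matrix $Q$ with the form $Q(h)=\langle Qh,h\rangle$. For a real function $w$ defined near the origin, let $K(w)$ be the set of all limits
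$$\lim_i D^2\varphi_i(z_i),$$
where $\varphi_i$ is $C^2$, $w-\varphi_i$ has a local maximum at $z_i$, $z_i\to0$, and $D\varphi_i(z_i)\to0$. A diagonal argument shows that $K(w)$ is closed.

**Lemma 3.** *Let $U,V$ be upper semicontinuous near $0\in\mathbb R^n$, and let $W(x,y)=U(x)+V(y)$. Suppose that $K(W)$ is bounded below by a multiple of $I$. Then for each $A\in K(W)$ there is a block diagonal $Q\in K(W)$ with $Q\le A$.*

*Proof.* For each $j\ge1$, let $(Q_j,\varepsilon_j)$ minimize the cost
$$\operatorname{tr}Q+j\varepsilon\qquad\text{subject to}\qquad Q\in K(W),\quad \varepsilon\ge0,\quad Q\le A+\varepsilon I .$$
A minimizer exists because $K(W)$ is closed and bounded below. Comparison with $(A,0)$ shows that the $Q_j$ are bounded and $\varepsilon_j\to0$. So it suffices to prove that each $Q=Q_j$ is block diagonal, and then to take a limit point.

Suppose that the off-diagonal block part $B$ of $Q$ is nonzero. Since $\operatorname{tr}B=0$, there is a unit vector $e$ with $B(e)=4\theta>0$. Choose $k$ so large that
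$$k|h-e|^2>2n+j\qquad\text{whenever }B(h)\le2\theta, \tag{1}$$
and put $\psi(h)=\theta\exp(-k|h-e|^2/2)$.

Take $\varphi_i,z_i$ as in the definition of $Q\in K(W)$. By Taylor's formula for $\varphi_i$, if $r_i\downarrow0$ fast enough, the functions
$$W_i(h)=r_i^{-2}\big[W(z_i+r_ih)-W(z_i)-r_i\langle D\varphi_i(z_i),h\rangle\big]$$
satisfy $W_i\le\frac12Q+o(1)$ uniformly on $|h|\le3$. Since $W_i(x,y)=W_i(x,0)+W_i(0,y)$, they also satisfy $W_i\le\frac12(Q-B)+o(1)$ there. Hence
$$W_i(h)-\tfrac12Q(h)\le-\tfrac12\max\{B(h),0\}+o(1). \tag{2}$$

Let $h_i$ maximize $W_i-\frac12Q+\psi$ on $|h|\le3$, and pass to a subsequence with $h_i\to\bar h$. The maximum is at least the value $\psi(0)$ at the origin, so (2) gives
$$\psi(0)\le\psi(\bar h)-\tfrac12\max\{B(\bar h),0\}.$$
Therefore $|\bar h-e|\le1$ and $B(\bar h)\le2\theta$.

In particular, $h_i$ is an interior maximum for large $i$. Undoing the rescaling gives a function that touches $W$ from above at $z_i+r_ih_i$, with gradient $D\varphi_i(z_i)+O(r_i)$ and Hessian $Q-D^2\psi(h_i)$. Thus $K(W)$ contains
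$$Q'=Q-D^2\psi(\bar h)=Q+c\big(I-k(\bar h-e)\otimes(\bar h-e)\big),\qquad c=k\psi(\bar h)>0 .$$
The pair $(Q',\varepsilon_j+c)$ satisfies the constraints. Its cost minus the minimal cost is $c\,(2n-k|\bar h-e|^2+j)$, which is negative by (1). This is a contradiction. ∎

Sup-convolution now removes the need for a lower bound.

**Lemma 4.** *Let $u,w$ be real upper semicontinuous functions near $0\in\mathbb R^n$, and let $C>0$. If $u(x)+w(y)-C|x-y|^2$ has a local maximum at $(0,0)$, then there are $X\in K(u)$ and $Y\in K(w)$ with $X+Y\le0$.*

*Proof.* Normalize $u(0)=w(0)=0$, and restrict $u,w$ to a closed ball about $0$ on which $u(x)+w(y)\le C|x-y|^2$. With $\lambda=3C$, put
$$U(x)=\max_{x'}\big[u(x')-\lambda|x-x'|^2\big],\qquad V(y)=\max_{y'}\big[w(y')-\lambda|y-y'|^2\big].$$
These functions are continuous, and $U(0),V(0)\ge0$. Since $|x'-y'|^2\le3(|x'-x|^2+|x-y|^2+|y-y'|^2)$, we have
$$W(x,y):=U(x)+V(y)\le\lambda|x-y|^2,$$
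with equality at the origin. So $K(W)$ contains the form $A(x,y)=2\lambda|x-y|^2$. At every point $W$ is touched from below by a paraboloid with Hessian $-2\lambda I$, so $K(W)$ is bounded below by $-2\lambda I$.

Lemma 3 gives $\operatorname{diag}(X,Y)\in K(W)$ with $\operatorname{diag}(X,Y)\le A$. Evaluating on vectors $(x,x)$ gives $X+Y\le0$. Freezing one variable in the test functions gives $X\in K(U)$ and $Y\in K(V)$.

It remains to show that $K(U)\subset K(u)$; the same argument gives $K(V)\subset K(w)$. Let $U-\varphi$ have a local maximum at $x$, and let $x'$ attain the maximum defining $U(x)$. Then $u(a')-\lambda|a-a'|^2-\varphi(a)$ has a local maximum at $(a,a')=(x,x')$. Varying $a$ alone gives $x'=x+D\varphi(x)/(2\lambda)$, which tends to $0$ when $x$ and $D\varphi(x)$ do. Translating $a$ and $a'$ together shows that $u-\varphi(\,\cdot+x-x')$ has a local maximum at $x'$. This proves the inclusion. ∎

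## 3. The distance is at most Euclidean to second order, up to a curvature term

**Lemma 5.** *Let $\gamma:[0,1]\to M$ be a geodesic from $x$ to $y$, with $\ell=\gamma'(0)$ and parallel transport $L:T_xM\to T_yM$. Suppose that the sectional curvatures along $\gamma$ are at least $-\kappa$, where $\kappa\ge0$. Then there is a constant $C$ such that, for small $\xi,\eta\in T_xM$,*
$$d(\exp_x\xi,\exp_yL\eta)^2\le|\ell+\eta-\xi|^2+\kappa|\ell|^2\big(|\xi|^2+|\eta|^2\big)+C\big(|\xi|^3+|\eta|^3\big). \tag{3}$$

*Proof.* Let $Z(s)$ be the parallel transport of $(1-s)\xi+s\eta$ to $\gamma(s)$. The curve $c(s)=\exp_{\gamma(s)}Z(s)$ joins the two points, so the left side of (3) is at most $\int_0^1|c'|^2$. This energy is a smooth function of $(\xi,\eta)$. The first and second variation formulas give its Taylor polynomial of degree two:
$$|\ell|^2+2\langle\ell,\eta-\xi\rangle+\int_0^1\big(|Z'|^2-\langle R(Z,\gamma')\gamma',Z\rangle\big)\,ds .$$
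There is no second-order boundary term, because the curves $\varepsilon\mapsto\exp_{\gamma(s)}\varepsilon Z(s)$ are geodesics. Now use $|Z'|=|\eta-\xi|$ and $|Z|^2\le|\xi|^2+|\eta|^2$. ∎

## 4. Proof of Theorem 1

**Step 1: choice of $f\in\mathcal F$.** For $r>0$ put
$$m(r)=1+\max\big\{|F(\zeta,\pm2I)|:\ \zeta\in T_xM,\ \min\{r,1\}\le|\zeta|\le1\big\}.$$
This function is continuous and nonincreasing. By (F3) and connectedness, it does not depend on $x$.

In case (a), define $f$ by $f''(r)=r/m(r)$ and $f(0)=f'(0)=0$. Then $f'(r)\le r^2/m(r)$, so $f\in\mathcal F$.

In case (b), take $f(r)=r^4$. There is $\delta_0>0$ with $|F(\zeta,\pm2\delta_0I)-F(\zeta,0)|\le1$ for all $\zeta$. By (F4) and (F2), it follows that $|F(\zeta,\pm2I)|\le1/\delta_0+m(1)|\zeta|$. So again $f\in\mathcal F$.

**Step 2: doubling.** Suppose that $u>v$ somewhere. Choose $S<T$ and $\varepsilon>0$ so that, with $\beta(t)=\varepsilon/(S-t)$ and $\beta(S)=+\infty$,
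$$\mu:=\sup_{[0,S]\times M}(u-v-\beta)>0 .$$
Since $\beta\ge\varepsilon/S$, there is a compact $N\subset M$ such that $u-v-\beta$ is positive only within $\Omega=(0,S)\times\operatorname{int}N$. For $\alpha>0$, let $(s,x),(t,y)\in[0,S]\times N$ maximize
$$u(s,x)-v(t,y)-\beta(s)-\alpha f(d(x,y))-\alpha(s-t)^2, \tag{4}$$
and write $r=d(x,y)$.

The maximum is at least $\mu$, and $u,-v$ are bounded above on $[0,S]\times N$. So along a sequence $\alpha\to\infty$, the two points converge to a common limit $\hat z$. By semicontinuity,
$$\mu+\limsup\alpha f(r)\le(u-v-\beta)(\hat z)\le\mu .$$
Thus $\hat z\in\Omega$ and $\alpha f(r)\to0$.

Let $-\kappa\le0$ be a lower bound for the sectional curvature near the spatial component of $\hat z$, with $\kappa=0$ in case (a). Fix a large $\alpha$ in the sequence, so that both points lie in $\Omega$, and put $b=2\alpha(s-t)$.

We claim that $r>0$. If $x=y$, freezing either point in (4) gives an admissible test function at the other, with zero spatial gradient. Hence $\beta'(s)+b\le0\le b$, which is impossible because $\beta'>0$.

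**Step 3: reduction to Lemma 4.** Apply Lemma 5 to the short geodesic from $x$ to $y$, so that $|\ell|=r$. Put
$$\sigma=\alpha f'(r)/r>0,\qquad\zeta=-\sigma\ell\ne0,\qquad\delta=\kappa\sigma r^2 .$$
In this step, constants $C$ may depend on $\alpha$. Write the right side of (3) as $r^2+\Delta$. For small $\xi,\eta$ we have $\Delta^2\le C(|\xi-\eta|^2+|\xi|^4+|\eta|^4)$. The function $q\mapsto\alpha f(\sqrt q)$ is increasing, is $C^2$ near $r^2$, and has derivative $\sigma/2$ at $r^2$. Therefore
$$\begin{aligned}\alpha f\big(d(\exp_x\xi,\exp_yL\eta)\big)&\le\alpha f(r)+\tfrac\sigma2\Delta+C\Delta^2\\&\le\alpha f(r)+\langle\zeta,\xi-\eta\rangle+C|\xi-\eta|^2+\rho(\xi)+\rho(\eta),\end{aligned}\tag{5}$$
where $\rho(\xi)=\frac\delta2|\xi|^2+C|\xi|^3$. Equality holds at $\xi=\eta=0$.

Near the origin of $\mathbb R\times T_xM$, define
$$\begin{aligned}\tilde u(\tau,\xi)&=u(s+\tau,\exp_x\xi)-\beta(s+\tau)-b\tau-\langle\zeta,\xi\rangle-\rho(\xi),\\ \tilde w(\tau,\eta)&=-v(t+\tau,\exp_yL\eta)+b\tau+\langle\zeta,\eta\rangle-\rho(\eta).\end{aligned}$$
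By (5) and the maximality of (4), the function $\tilde u(z)+\tilde w(z')-C|z-z'|^2$ has a local maximum at the origin for $C$ large. Lemma 4 gives elements of $K(\tilde u)$ and $K(\tilde w)$ whose spatial blocks $X$ and $Y$ satisfy $X\le-Y$.

**Step 4: the contradiction.** By the definition of $K(\tilde u)$, there are $C^2$ functions touching $u$ from above at points tending to $(s,x)$. In normal coordinates, their time derivatives, spatial gradients and spatial Hessians at these points tend to
$$\beta'(s)+b,\qquad\zeta,\qquad X+\delta I .$$
The covariant Hessians have the same limit, because the Christoffel symbols vanish at the origin. Since $\zeta\ne0$, these functions are eventually admissible near their contact points. By (F1),
$$\beta'(s)+b+F(\zeta,X+\delta I)\le0 .$$
The same argument for $v$, followed by transport from $y$ to $x$ using (F3), gives
$$b+F(\zeta,-Y-\delta I)\ge0 .$$
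Subtracting, and using $X\le-Y$ and (F2), we obtain
$$\varepsilon/S^2\le\beta'(s)\le F(\zeta,X-\delta I)-F(\zeta,X+\delta I).$$
In case (a), $\delta=0$ and the right side vanishes. In case (b), $\delta=4\kappa\alpha f(r)\to0$ as $\alpha\to\infty$, so the right side tends to $0$. Both are contradictions. ∎

## 5. Proof of Theorem 2

Uniqueness follows from Theorem 1. For existence, first note that for $f\in\mathcal F$ and $\chi=\pm f(d(\cdot,x_0))$,
$$F(D\chi,D^2\chi)\to0\qquad\text{as }x\to x_0 . \tag{6}$$
Indeed, write $d=d(x,x_0)$ and $q=d^2/2$, so that $|Dq|=d$ and $D^2q\to I$. By (F4), the expression in (6) equals $\frac{f'(d)}dF(\pm Dq,\pm D^2q)$. This tends to $0$ by (F2) and the definition of $\mathcal F$.

Note also that, by (F2), an admissible $\psi$ is a subsolution on any open set where $P\psi\le0$, and a supersolution on any open set where $P\psi\ge0$.

**Lemma 6.** *Suppose that an upper semicontinuous $w$ violates the subsolution condition at $z_0$. Then there are a compact neighbourhood $E\subset\{t>0\}$ of $z_0$ and a function $\psi$, admissible near $E$, such that*
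$$P\psi>0\ \text{ on }E,\qquad w(z_0)>\psi(z_0),\qquad w<\psi\ \text{ on }\partial E .$$
*The same holds for lower semicontinuous functions and the supersolution condition, with these inequalities reversed.*

*Proof.* Let an admissible $\varphi$ touch $w$ from above at $z_0=(t_0,x_0)$, with $P\varphi(z_0)>0$. Put $\tau=t-t_0$, $d=d(x,x_0)$ and $E=\{|\tau|\le r,\ d\le r\}$. We choose first $r>0$ and then $c>0$ small.

If $D\varphi(z_0)\ne0$, take $\psi=\varphi+d^4+\tau^4-c$.

Otherwise $a=\varphi_t(z_0)>0$, and admissibility gives $f\in\mathcal F$ with $w\le w(z_0)+a\tau+f(d)+a|\tau|/4$ on $E$. Take
$$\psi=w(z_0)+a\tau+2f(d)+\tfrac12\sqrt{a^2\tau^2+c^2}-c .$$
Then $\psi_t\ge a/2$, so $P\psi>0$ on $E$ by (6). Also $\psi(z_0)=w(z_0)-c/2$, and $\psi-w\ge f(d)+a|\tau|/4-c>0$ on $\partial E$.

The supersolution case is symmetric. ∎

The lemma has the following consequence.

**(S)** *If a nonempty family of subsolutions on an open set is locally bounded above, then the upper semicontinuous envelope of its supremum is a subsolution.*

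Otherwise, take $E$ and $\psi$ from Lemma 6. Some member $u$ of the family exceeds $\psi$ somewhere in $E$, while $u<\psi$ on $\partial E$. So $u-\psi$ has an interior maximum, contradicting $P\psi>0$.

**Barriers.** Fix $f\in\mathcal F$, $x_0\in M$ and $\varepsilon>0$, and put
$$b^\pm(t,x)=g(x_0)\pm\big[\varepsilon+\alpha f(\min\{d(x,x_0),r\})+Ct\big].$$
Choose $r$ small and then $\alpha$ large, so that $b^-\le g\le b^+$ at $t=0$. Off the sphere $d(x,x_0)=r$, the functions $b^\pm$ are admissible, and (6) gives $\pm Pb^\pm\ge0$ for $C$ large. On that sphere, the corner prevents any $C^2$ function from touching $b^+$ from below or $b^-$ from above. So $b^+$ is a supersolution and $b^-$ is a subsolution.

**Perron's argument.** Let $\mathcal S$ be the set of subsolutions with $u(0,\cdot)\le g$. It contains every $b^-$, and by Theorem 1 its members lie below every $b^+$. Let $w$ be the upper semicontinuous envelope of $\sup\mathcal S$, and let $w_*$ be the lower semicontinuous envelope of $w$. Then $b^-\le w_*\le w\le b^+$ for all barriers, so $w_*=w=g$ at $t=0$. By (S), $w$ is the largest member of $\mathcal S$.

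Suppose that $w_*$ is not a supersolution. Lemma 6 gives $z_0$, $E$ and $\psi$ with $P\psi<0$ on $E$, $\psi(z_0)>w_*(z_0)$, and $\psi<w_*$ on $\partial E$. By lower semicontinuity, the last inequality holds near $\partial E$. Replace $w$ by $\max\{w,\psi\}$ on $E$. This changes nothing near $\partial E$, so by (S) the result belongs to $\mathcal S$. But it exceeds $w$ at some point, a contradiction.

Thus $w_*$ is a supersolution, and Theorem 1 gives $w\le w_*$. Hence $w$ is a continuous solution with $w(0,\cdot)=g$. ∎

## Appendix: global test functions

The proofs in [AJM] use local test functions, as we do. Their Definition 2.9, however, is phrased with functions admissible on all of $(0,T)\times M$. Our theorems remain true if only such functions, and only global extrema, are allowed. Existence is then a weaker assertion, so it is enough to recover the local tests used in Section 4. We do this for subsolutions; supersolutions are symmetric.

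Those tests can be taken of the form $\chi(x)+h(t)$, where either $\chi=\alpha f(d(\cdot,x_0))$, or $\chi$ is smooth with $D\chi(x_0)\ne0$. In the second case, expand the test function to second order and absorb the mixed terms by Young's inequality. This changes the spatial Hessian arbitrarily little, which is harmless by (F1).

Extend $\chi$ and $h$, making them so large away from $x_0$ and $t_0$ that the maximum becomes global. By the density of Morse functions, we can also arrange that $\chi$ is proper and bounded below, that its critical points are isolated, and that none except possibly $x_0$ lies at the level $\chi(x_0)$. The other critical values $c_i$ form a closed discrete set. Let $L_i>0$ be a Lipschitz constant for $\chi$ near the compact set $\{\chi=c_i\}$.

Choose a $C^2$ function $\Theta\ge\mathrm{id}$ that equals the identity near $\chi(x_0)$, has $\Theta'>0$ except at the $c_i$, and satisfies
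$$|\Theta(c)-\Theta(c_i)|=f(|c-c_i|/L_i)\qquad\text{near each }c_i .$$
Then $\Theta\circ\chi+h$ is admissible everywhere. It agrees with $\chi+h$ near $(t_0,x_0)$, and the maximum there is still global.
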